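\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ee}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]

\begin{document}
\begin{frontmatter}
\title{\bf Explicit exponential Runge--Kutta methods\\ at the cost of one matrix exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exponential integrators for stiff semilinear problems spend most of their work on products with the linear part $A$. In the usual implementations this work grows with the order, since every group of stages starts a new Krylov or Chebyshev process. We show that this growth can be avoided. Let $A$ be self-adjoint with spectrum in $[-\rho,0]$ and let the nonlinearity be analytic. For every $\eta>0$ we construct an explicit method that performs a step of size $h$ to accuracy $\eps$ with
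$(1+\eta)\sqrt{\rho h\log(1/\eps)}+\operatorname{polylog}(1/\eps)$
products. The admissible step size is independent of $\rho$ and $\eps$. We then extend the bound, up to a constant factor, to whole time intervals. Finally, we show that no deterministic algorithm has a leading constant below one, even for linear problems. The framework includes reaction--diffusion equations and the periodic Cahn--Hilliard and Navier--Stokes equations.
\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sc1}
This paper deals with the cost of integrating stiff semilinear problems
\begin{equation}\label{eq:problem}
u'(t)=F(u(t))=Au(t)+g(u(t)),\qquad u(0)=u_0,
\end{equation}
for $0\le t\le T$, when $A$ can only be applied to vectors. We have spatial discretizations of parabolic equations in mind. The operator $A$ is self-adjoint with spectrum in $[-\rho,0]$, where $\rho$ is large. The nonlinearity $g$ is analytic and may contain derivatives of up to half the order of $A$.

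Exponential integrators \cite{HLS98,HO10} reduce \eqref{eq:problem} to the evaluation of matrix functions. Computing $\ee^{hA}x$ to accuracy $\eps$ takes about $\sqrt{\rho h\log(1/\eps)}$ products with $A$ when $\rho h$ is large \cite{TE89,HL97,AA22}. A polynomial source term can be included in the same evaluation \cite{AH11}. A nonlinear term, however, requires several evaluations in sequence, and much work has gone into keeping their number small. Hochbruck and Ostermann \cite{HO05} reached order four with five stages. Luan and Ostermann \cite{LO14} reached order five with eight stages and studied how few stages are possible. The methods in \cite{L21,LA24} attain order $p\le6$ with $p$ groups of independent stages.

A method of fixed order $p$ takes about $\eps^{-1/p}$ steps and thus at least about $\sqrt\rho\,\eps^{-1/(2p)}$ products. The same count applies to stabilized Runge--Kutta methods \cite{A02}. Deferred correction and waveform relaxation \cite{B20,KBG15,STK17} reach any accuracy on a fixed step by repeating the evaluation. With the factorial convergence of Picard iteration, this leads to $\sqrt\rho\,\log^{3/2}(1/\eps)$ products, up to factors $\log\log(1/\eps)$. We know of no smaller bound for nonlinear problems.

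We show that no repetition is needed. A step of the nonlinear flow can be computed to accuracy $\eps$ with
\begin{equation}\label{eq:count}
(1+\eta)\sqrt{\rho h\log(1/\eps)}+C\log^m(1/\eps)
\end{equation}
products and $C\log^m(1/\eps)$ evaluations of $g$. Here $\eta>0$ is arbitrary and $m$ is an absolute constant. The first term of \eqref{eq:count} is the cost of a single matrix exponential, and it is optimal among deterministic algorithms. Thus, for large stiffness, neither the nonlinearity nor the order of the method affects the leading cost. The second term is large, so this is a result on complexity and not yet a practical code.

The idea is to write the solution as a Laplace integral in the variable $1/t$. This turns the parabolic equation into a wave equation and products into convolutions. Both are causal in the new variable, so the nonlinearity can be fed into a single Chebyshev recurrence while it runs. The Laplace representation and its kernel bounds are due to Costin and Tanveer \cite{CT06} and Costin, Luo and Tanveer \cite{CLT08}, who treated the Navier--Stokes equations. Borel summation is used for time stepping in \cite{DHR20}. The passage from heat to wave equations is Kannai's \cite{K77}, and it underlies the quantum algorithm for linear problems in \cite{JMZ26}. We also use a one-sided kernel with vanishing moments as in \cite{S70} (compare the filters in \cite{G03}), blocking in the spirit of \cite{PS73}, and an adversary argument of Nemirovsky's type \cite{N92}. Our contributions are a causal inversion that needs only few values of $g$, its realization in one recurrence, and the sharp cost bound.

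Section~\ref{sc2} introduces the methods, and Section~\ref{sc3} lists our assumptions. In Section~\ref{sc4} we choose the weights and prove convergence. The implementation and its cost are the subject of Section~\ref{sc5}. Section~\ref{sc6} treats whole time intervals and the lower bound, and Section~\ref{sc7} gives examples. The main results are Theorems~\ref{th:step}, \ref{th:global} and~\ref{th:lower}.

We write $C$ and $c$ for positive constants that may change from line to line. They never depend on $\rho$, on $\eps$, or on the dimension of the problem.

\section{Exponential Runge--Kutta methods with Bessel coefficients}\label{sc2}
We describe one step of size $h\le1/2$ starting from $u_n$. The unit of time will be fixed in Section~\ref{sc5.3}. A method is given by points $0=\sigma_0<\sigma_1<\dots<\sigma_M$, nodes $c_1,\dots,c_L\in(0,1)$ and real weights $\beta_{il}$. With $x_0=F(u_n)$, it reads
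\begin{subequations}\label{eq:scheme}
\begin{align}
U_{il}&=u_n+\sum_{j=0}^{i-1}a_{ij}(c_l,A)\,x_j, &&1\le i\le M,\quad 1\le l\le L,\label{eq:stage}\\
x_i&=\sum_{l=1}^L\beta_{il}\bigl(g(U_{il})-g(u_n)\bigr), &&1\le i\le M,\\
u_{n+1}&=u_n+\sum_{j=0}^{M-1}a_{Mj}(h,A)\,x_j.\label{eq:update}
\end{align}
\end{subequations}
The coefficient functions are
\begin{equation}\label{eq:aij}
a_{ij}(t,z)=\ee^{\sigma_j}\int_{\sigma_j}^{\sigma_i}\ee^{-\sigma/t}K_j(\sigma,z)\dd\sigma .
\end{equation}
Here $K_j(\sigma,z)=Y(\sigma)/\sigma$, where $Y$ solves the Bessel-type equation
\begin{equation}\label{eq:bessel}
\sigma Y''=zY,\qquad Y(\sigma_j)=0,\quad Y'(\sigma_j)=1.
\end{equation}
For $j=0$ this means $K_0(\sigma,z)=\sum_{k\ge0}(z\sigma)^k/(k!\,(k+1)!)$.

The scheme has the same structure as the reformulated methods in \cite{LO14}. For $\sigma_i=\infty$ we get $a_{i0}(t,z)=(\ee^{tz}-1)/z$, which is the exponential Euler method. The difference lies in the finite upper limit in \eqref{eq:aij}. Because of it, $U_{il}$ need not approximate the solution accurately, but it is available after about $\sqrt{\rho\sigma_i}$ products with $A$.

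Problems in which $g$ also depends analytically on $t$ are included by appending the equation $t'=1$.

\section{Analytical framework}\label{sc3}
Let $X$ be a complex Hilbert space with norm $\|\cdot\|$. All coefficients of our methods are real, so real problems stay real.

{\em Assumption 1. The operator $A$ is self-adjoint on $X$. Its spectrum lies in $[-\rho,0]$, where $\rho>0$ is known.}

We fix $\alpha\in[0,1/2]$ and denote by $V$ the space $X$ with the norm $\|x\|_V=\|(I-A)^\alpha x\|$. Since $(1+\lambda)^\alpha\le1+\sqrt\lambda$ for $\lambda\ge0$, we have
\begin{equation}\label{eq:smooth}
\|\ee^{tA}\|_{V\leftarrow X}\le1+t^{-1/2},\qquad \int_0^1\|\ee^{tA}\|_{V\leftarrow X}\dd t\le3 .
\end{equation}
For a single step we need the following local hypothesis.

{\em Assumption 2. The map $g:V\to X$ is holomorphic on the ball $\|u-u_n\|_V<R$, and $\|Au_n+g(u)\|\le G$ on this ball.}

On a whole interval we replace it by the next one.

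{\em Assumption 3. Problem \eqref{eq:problem} has a solution on $[0,T]$, and $\|u_0\|_V\le G$. The map $g:V\to X$ is holomorphic and satisfies $\|g\|\le G$ at all points whose distance in $V$ from this solution is less than $R$.}

We count products of $A$ with a vector, evaluations of $g$, and vector operations $(x,y)\mapsto ax+y$. Arithmetic is exact. Scalar coefficients that are independent of $A$, $g$ and the initial value are regarded as precomputed.

\section{Causal representation, choice of the weights and convergence}\label{sc4}
In this section we assume Assumptions 1 and 2 with $R=1$ and $G\le1$. All constants are absolute. We put
\[
f(v)=Au_n+g(u_n+v),
\]
so that the increment $v(t)=u(t_n+t)-u_n$ of the exact solution through $u_n$ satisfies $v'=Av+f(v)$, $v(0)=0$. By Cauchy's estimate, $f$ has Lipschitz constant $2G$ on the ball $\|v\|_V\le1/2$.

\subsection{Laplace integrals in the variable $1/t$}
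We write $\hat y(\zeta)=\int_0^\infty\ee^{-\sigma\zeta}y(\sigma)\dd\sigma$ and use the variable $\zeta=1/t-1$ for $0<t\le1$.

\begin{lemma}\label{lm:linear}
Let $y_j(\sigma)=\ee^{\sigma_j-\sigma}K_j(\sigma,A)x_j$ for $\sigma>\sigma_j$ and $y_j(\sigma)=0$ otherwise. Then
\[
\int_0^\sigma\|y_j(\tau)\|_V\dd\tau\le3\min(1,\sqrt\sigma)\,\|x_j\|,\qquad\sigma>0,
\]
and $v(t)=\hat y_j(\zeta)$ solves $v'=Av+\ee^{-\sigma_j\zeta}x_j$, $v(0)=0$.
\end{lemma}
\begin{proof}
Let $z=-\lambda\le0$ in \eqref{eq:bessel}. The function $(Y')^2+\lambda Y^2/\sigma$ equals $1$ at $\sigma_j$ and has derivative $-\lambda Y^2/\sigma^2\le0$. Hence $|K_j|\le1$ and $\sqrt\lambda\,|K_j|\le\sigma^{-1/2}$. This gives
\[
\|y_j(\sigma)\|_V\le\ee^{\sigma_j-\sigma}(1+\sigma^{-1/2})\|x_j\|,
\]
and the estimate follows because $1+\sqrt\pi<3$. Two integrations by parts yield
\[
\frac{\rm d}{{\rm d}t}\int_{\sigma_j}^\infty\ee^{-\sigma/t}K_j\dd\sigma
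=\frac1{t^2}\int_{\sigma_j}^\infty\ee^{-\sigma/t}Y\dd\sigma
=\ee^{-\sigma_j/t}+\int_{\sigma_j}^\infty\ee^{-\sigma/t}Y''\dd\sigma .
\]
Since $Y''=zK_j$, this is the differential equation.
\end{proof}

We call $q\in L^1(0,\infty;X)$ \emph{admissible} if $\int_0^\sigma\|q\|\le\min(1,\sqrt\sigma)$ for all $\sigma>0$. Integration by parts shows that then
\begin{equation}\label{eq:adm}
\int_0^\infty\sigma^{-1/4}\|q(\sigma)\|\dd\sigma\le2,\qquad
\|\hat q(\zeta)\|\le\min\bigl(1,(\operatorname{Re}\zeta)^{-1/2}\bigr)\quad(\operatorname{Re}\zeta>0).
\end{equation}

\begin{lemma}\label{lm:nonlinear}
Suppose that $\int_0^\sigma\|y\|_V\le\frac16\min(1,\sqrt\sigma)$ for all $\sigma>0$. Then there is an admissible function $q=\mathcal Ny$ with $\|q\|_{L^1}\le G$ and
\[
f(\hat y(\zeta))=f(0)+\hat q(\zeta),\qquad\zeta\ge0.
\]
The restriction of $\mathcal Ny$ to $[0,\sigma]$ depends only on that of $y$.
\end{lemma}
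\begin{proof}
Write $f(v)=f(0)+\sum_{k\ge1}f_k(v,\dots,v)$ with symmetric $k$-linear maps $f_k$. Cauchy's estimate and the polarization formula give $\|f_k\|\le Gk^k/k!\le G\ee^k$. Let $q_k$ be the $k$-fold convolution of $y$ with itself, with products formed by $f_k$. Then $\hat q_k=f_k(\hat y,\dots,\hat y)$, and $q_k$ on $[0,\sigma]$ involves only $y$ on $[0,\sigma]$. Moreover,
\[
\int_0^\sigma\|q_k\|\le G(\ee/6)^k\min(1,\sqrt\sigma).
\]
As $\ee/6<1/2$, the sum $q=\sum_kq_k$ has the stated properties.
\end{proof}

\subsection{Choice of the weights}
The next lemma replaces an admissible $q$ by point masses at $\sigma_1,\dots,\sigma_M$. The mass at $\sigma_i$ uses $q$ only on $[0,\sigma_i]$, and it can be computed from finitely many values of $\hat q$. It is essential that the constant $C_0$ does not grow with the precision $P$.

\begin{lemma}\label{lm:weights}
There are constants $C_0,C,c>0$ with the following property. Let $P\ge2$ be an integer, $1\le\sigma_*\le P$ and $\Delta=P^{-5}$. Put $\sigma_i=\sigma_*\ee^{(i-M)\Delta}$ for $1\le i\le M$, where $M=O(P^6)$ is the largest integer for which $\sigma_1\ge\ee^{-P}$. Then there are real functions $\kappa_i$, numbers $0<\zeta_l\le\ee^{CP^5}$ for $1\le l\le L=O(P^{10})$, and real weights with $\sum_l|\beta_{il}|\le\ee^{CP^5}$, such that
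\begin{equation}\label{eq:kappa}
\kappa_i(\sigma)=0\ \text{ for }\sigma>\sigma_i,\qquad\sum_{i=1}^M|\kappa_i(\sigma)|\le C_0,
\end{equation}
and such that every admissible $q$ satisfies
\begin{align}
\Bigl\|\sum_{l=1}^L\beta_{il}\,\hat q(\zeta_l)-\int_0^\infty\kappa_iq\dd\sigma\Bigr\|&\le C\ee^{-cP},\label{eq:sample}\\
\Bigl\|\hat q(\zeta)-\sum_{i=1}^M\ee^{-\sigma_i\zeta}\int_0^\infty\kappa_iq\dd\sigma\Bigr\|&\le C\ee^{-cP}+C_0\ee^{-\sigma_*\zeta},\qquad\zeta\ge1.\label{eq:reproduce}
\end{align}
\end{lemma}
\begin{proof}
\emph{The functions $\kappa_i$.} For $\operatorname{Re}w\ge0$ define
\[
\hat\chi(w)=c_*\int_w^\infty\exp\bigl(-\xi^{1/2}-\xi^{-1/2}\bigr)\frac{{\rm d}\xi}\xi .
\]
We integrate along the ray through $w$ and choose $c_*$ so that $\hat\chi(0)=1$. By Cauchy's theorem this value does not depend on the ray. Since $\operatorname{Re}\xi^{\pm1/2}\ge|\xi|^{\pm1/2}/\sqrt2$, we have
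\begin{equation}\label{eq:chi}
|\hat\chi(w)|\le C\exp\bigl(-\tfrac12|w|^{1/2}\bigr),\qquad
|\hat\chi(w)-1|\le C\exp\bigl(-\tfrac12|w|^{-1/2}\bigr).
\end{equation}
On the imaginary axis, $\hat\chi$ is a Schwartz function. By the Paley--Wiener theorem it is the Laplace transform of a real Schwartz function $\chi$ that vanishes on $(-\infty,0]$.

In this proof only, we use the formula $\sigma_i=\sigma_*\ee^{(i-M)\Delta}$ for all $i\in\mathbb Z$. We set $\Lambda=P^3$, $w=\frac14+\ii\tau$ and
\begin{equation}\label{eq:kappadef}
\kappa_i(\sigma)=\Delta\Lambda\,\chi\Bigl(\Lambda\log\frac{\sigma_i}\sigma\Bigr)
=\frac\Delta{2\pi}\int_{\mathbb R}\hat\chi(w/\Lambda)\Bigl(\frac{\sigma_i}\sigma\Bigr)^w\dd\tau .
\end{equation}
The sum $\sum_{i\in\mathbb Z}|\kappa_i(\sigma)|$ is a Riemann sum for $|\chi|$ with spacing $\Delta\Lambda\le1$. It is therefore bounded by an absolute constant $C_0$. This proves \eqref{eq:kappa}. Below we use the bounds $|\Gamma(w)|\le C\ee^{-|\tau|}$ and $|\Gamma(w)|^{-1}\le C\ee^{2|\tau|}$, which follow from Stirling's formula.

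\emph{Proof of \eqref{eq:reproduce}.} Let $S(w,\sigma)=\sum_{i\in\mathbb Z}\kappa_i(\sigma)(\sigma/\sigma_i)^w$. Only terms with $\sigma_i\ge\sigma$ contribute, so $|S|\le C_0$. Poisson's summation formula gives
\[
S(w,\sigma)=\sum_{k\in\mathbb Z}\hat\chi\Bigl(\frac{w+2\pi\ii k/\Delta}\Lambda\Bigr)\Bigl(\frac{\sigma_*}\sigma\Bigr)^{2\pi\ii k/\Delta}.
\]
Let $|\tau|\le P$. The argument of $\hat\chi$ has modulus at most $2P^{-2}$ for $k=0$, and at least $|k|P^2$ otherwise. Thus \eqref{eq:chi} yields $|S-1|\le C\ee^{-cP}$ for these $\tau$. Mellin's formula $\ee^{-\xi}=\frac1{2\pi}\int\Gamma(w)\xi^{-w}\dd\tau$ now shows, for $\zeta\ge1$, that
\begin{align*}
\Bigl|\sum_{i\in\mathbb Z}\kappa_i(\sigma)\ee^{-\sigma_i\zeta}-\ee^{-\sigma\zeta}\Bigr|
&=\frac1{2\pi}\Bigl|\int_{\mathbb R}\Gamma(w)(\sigma\zeta)^{-w}\bigl(S(w,\sigma)-1\bigr)\dd\tau\Bigr|\\
&\le C\ee^{-cP}\sigma^{-1/4}.
\end{align*}
We integrate this against $q$ and use \eqref{eq:adm}. The terms with $i\le0$ involve $q$ only on $[0,\ee^{-P}]$ and contribute at most $C_0\ee^{-P/2}$. Those with $i>M$ contribute at most $C_0\ee^{-\sigma_*\zeta}$. This proves \eqref{eq:reproduce}.

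\emph{Proof of \eqref{eq:sample}.} Put $q^*(w)=\int_0^\infty\sigma^{-w}q(\sigma)\dd\sigma$. Then $\|q^*(w)\|\le2$, and by \eqref{eq:kappadef},
\[
\int_0^\infty\kappa_iq\dd\sigma=\frac\Delta{2\pi}\int_{\mathbb R}\hat\chi(w/\Lambda)\,\sigma_i^w\,q^*(w)\dd\tau .
\]
By \eqref{eq:chi}, restricting this integral to $|\tau|\le P^5$ changes it by at most $C\ee^{-cP}$. Next, Fubini's theorem gives
\[
\Gamma(w)\,q^*(w)=\int_{\mathbb R}\ee^{wx}\,\hat q(\ee^x)\dd x .
\]
By \eqref{eq:adm}, the integrand is holomorphic in the strip $|\operatorname{Im}x|\le\pi/4$ and bounded there by $C\ee^{|\tau|-|\operatorname{Re}x|/4}$. The trapezoidal rule with step $k$ therefore has an error of at most $C\ee^{|\tau|}\ee^{-\pi^2/(2k)}$ for $k\le1$, see \cite[Theorem~5.1]{TW14}. We take $k=1/(16P^5)$ and keep only the nodes with $|x|\le16P^5$. The total error is then at most $C\ee^{|\tau|-4P^5}$. After division by $\Gamma(w)$ it is at most $C\ee^{-P^5}$ for $|\tau|\le P^5$. Hence \eqref{eq:sample} holds if the $\zeta_l$ are the values of $\ee^x$ at these nodes and
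\[
\beta_{il}=\frac{k\Delta}{2\pi}\int_{-P^5}^{P^5}\hat\chi(w/\Lambda)\,\frac{(\sigma_i\zeta_l)^w}{\Gamma(w)}\dd\tau .
\]
These weights are real by symmetry, and they satisfy the stated bound.
\end{proof}

From now on, \eqref{eq:scheme} is used with these points and weights, with $\sigma_0=0$, and with $c_l=1/(1+\zeta_l)$.

\subsection{Stability and convergence}
Our implementation will evaluate the coefficient functions only approximately. We allow for this with the tolerance
\[
\delta=\ee^{-P}\Big/\Bigl(1+\max_i\sum_l|\beta_{il}|\Bigr).
\]

\begin{theorem}\label{th:conv}
Let Assumptions 1 and 2 hold with $R=1$ and $G\le G_0:=1/(36(1+C_0))$. Let $0<h\le1/2$, and let $P$ exceed a suitable absolute constant. Suppose that each sum in \eqref{eq:stage} and \eqref{eq:update} is evaluated with an error in $V$ of at most $\delta\sum_j\|x_j\|$, where $j$ runs over the indices of that sum. Then the exact solution through $u_n$ exists up to $t_n+h$, and
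\[
\|u_{n+1}-u(t_n+h)\|_V\le C\bigl(\ee^{-cP}+\ee^{-\sigma_*(1/h-1)}\bigr).
\]
\end{theorem}
\begin{proof}
Let $x_j$ denote the vectors that are actually computed, and let $y_j$ be the corresponding functions of Lemma~\ref{lm:linear}. We first show by induction on $i$ that
\begin{equation}\label{eq:stab}
\sum_{j=0}^i\|x_j\|\le\frac1{18}.
\end{equation}
This holds for $i=0$, since $x_0=f(0)$. Assume it for $i-1$. Let $y^{[i]}$ equal $\sum_{j<i}y_j$ on $[0,\sigma_i]$ and zero elsewhere. By Lemma~\ref{lm:linear}, it satisfies the hypothesis of Lemma~\ref{lm:nonlinear}, and we put $q^{[i]}=\mathcal Ny^{[i]}$. By \eqref{eq:aij}, the sum in \eqref{eq:stage} equals $\hat y^{[i]}(\zeta_l)$. Hence $g(U_{il})-g(u_n)$ differs from $\hat q^{[i]}(\zeta_l)$ by at most $2G\delta$, and \eqref{eq:sample} gives
\[
x_i=\int_0^\infty\kappa_iq^{[i]}\dd\sigma+O(\ee^{-cP}).
\]
For $1\le j\le i$, the functions $y^{[j]}$ and $y^{[i]}$ agree on $[0,\sigma_j]$, and so do $q^{[j]}$ and $q^{[i]}$. Since $\kappa_j$ vanishes beyond $\sigma_j$, we obtain
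\begin{equation}\label{eq:xj}
x_j=\int_0^\infty\kappa_jq^{[i]}\dd\sigma+O(\ee^{-cP}),\qquad1\le j\le i.
\end{equation}
By \eqref{eq:kappa}, the sum in \eqref{eq:stab} is thus at most $G+C_0G+CM\ee^{-cP}$. This is at most $1/18$ for large $P$, which completes the induction.

Now let $y=\sum_{j=0}^My_j$, $q=\mathcal Ny$ and $\tilde v(t)=\hat y(\zeta)$. For the same reason as before, \eqref{eq:xj} holds for all $1\le j\le M$ with $q$ in place of $q^{[i]}$. For $0<t\le h$ we have $\zeta\ge1$. Lemma~\ref{lm:linear}, \eqref{eq:reproduce} and Lemma~\ref{lm:nonlinear} give
\[
\tilde v'=A\tilde v+f(0)+\sum_{j=1}^M\ee^{-\sigma_j\zeta}x_j=A\tilde v+f(\tilde v)+d(t),
\]
where $\|d(t)\|\le CM\ee^{-cP}+C_0\ee^{-\sigma_*(1/h-1)}$.

By \eqref{eq:smooth}, the exact increment $v$ exists on $[0,1]$ and satisfies $\|v\|_V\le3G\le1/12$. We also have $\|\tilde v\|_V\le1/6$. The variation-of-constants formula therefore yields
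\[
\sup_{[0,h]}\|\tilde v-v\|_V\le6G\sup_{[0,h]}\|\tilde v-v\|_V+3\sup_{(0,h]}\|d\|,
\]
and $6G\le1/6$. Finally, $u_{n+1}-u_n$ differs by at most $\delta$ from $\hat y^{[M]}(1/h-1)$. This vector in turn differs from $\tilde v(h)$ by at most $\ee^{-\sigma_*(1/h-1)}$. The factor $M=O(P^6)$ is absorbed by decreasing $c$.
\end{proof}

\section{Implementation with one Chebyshev recurrence}\label{sc5}
In this section we fix $\eta\in(0,1)$, and constants may depend on $\eta$. We show that all stages of \eqref{eq:scheme} can be read off from a single solution of a wave equation.

\subsection{Two auxiliary results}
Put $s_i=2\sqrt{\sigma_i}$. Let $b_j(s)=\ee^{\sigma_j}\sqrt{s^2-s_j^2}$ for $s>s_j$ and $b_j(s)=0$ otherwise. For $0\le s<s_i$ define
\[
k_i(s,t)=\frac{2\ee^{-\sigma_i/t}}{\pi\sqrt{s_i^2-s^2}}
+\frac{\sqrt{s_i^2-s^2}}{\pi t}\int_0^1\exp\Bigl(-\frac{s^2(1-\xi^2)+s_i^2\xi^2}{4t}\Bigr)\dd\xi .
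\]

\begin{lemma}\label{lm:wave}
For $\lambda\ge0$, $0<t\le1$ and $j<i$ we have
\begin{equation}\label{eq:wave}
a_{ij}(t,-\lambda)=\int_0^{s_i}k_i(s,t)\int_0^s\cos\bigl((s-r)\sqrt\lambda\bigr)\,b_j(r)\dd r\dd s .
\end{equation}
\end{lemma}
\begin{proof}
The inner integral $W(s)$ solves $W''=-\lambda W+b_j'$ with $W(0)=W'(0)=0$. The Gaussian $E(s,t)=(\pi t)^{-1/2}\ee^{-s^2/(4t)}$ solves the heat equation. Moreover,
\[
\int_0^\infty E(s,t)\,b_j'(s)\dd s=\ee^{\sigma_j-\sigma_j/t},
\]
as the substitution $r^2=s^2-s_j^2$ shows. Integrating by parts, we see that $\int_0^\infty EW\dd s$ solves the scalar version of the initial value problem in Lemma~\ref{lm:linear}. With $\bar K(\sigma)=\ee^{\sigma_j}\int_{\sigma_j}^\sigma K_j(\tau,-\lambda)\dd\tau$ for $\sigma\ge\sigma_j$, and $\bar K=0$ otherwise, it follows that
\[
\int_0^\infty EW\dd s=\frac1t\int_0^\infty\ee^{-\sigma/t}\bar K(\sigma)\dd\sigma .
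\]
On the other hand, $E(s,t)=\frac2{\pi t}\int_{s^2/4}^\infty\ee^{-\sigma/t}(4\sigma-s^2)^{-1/2}\dd\sigma$. Fubini's theorem and the uniqueness of Laplace transforms thus give
\[
\bar K(\sigma)=\frac2\pi\int_0^{2\sqrt\sigma}\frac{W(s)}{\sqrt{4\sigma-s^2}}\dd s .
\]
We insert this into $a_{ij}=\ee^{-\sigma_i/t}\bar K(\sigma_i)+t^{-1}\int_0^{\sigma_i}\ee^{-\sigma/t}\bar K\dd\sigma$ and substitute $4\sigma=s^2+(s_i^2-s^2)\xi^2$. The result is \eqref{eq:wave}.
\end{proof}

The second lemma approximates a wave that travels in one direction. Its almost one-sided range of exponents is what gives the leading constant one. Let $\theta_0=2\arcsin(1/(1+\eta))<\pi$.

\begin{lemma}\label{lm:arc}
Let $\nu\ge1$ be an integer and let $\mu$ be a real measure on $[0,\nu]$ of total variation at most $1$. Then there is a Laurent polynomial $\Pi$ with real coefficients and exponents in $[-\eta\nu,(1+\eta)\nu]$ such that
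\[
\Bigl|\Pi(\ee^{\ii\theta})-\int\ee^{2\ii r\sin(\theta/2)}\dd\mu(r)\Bigr|\le C\ee^{-c\nu},\qquad|\theta|\le\theta_0 .
\]
\end{lemma}
\begin{proof}
Choose $\tau>0$ with $2\sinh(\tau/2)\le(1+\eta/2)\tau$. The function
\[
E(\xi)=\int\exp\bigl(r(\xi^{1/2}-\xi^{-1/2})\bigr)\dd\mu(r)
\]
is holomorphic in the slit annulus $\ee^{-\tau}<|\xi|<\ee^\tau$, $|\arg\xi|<\pi$. It is bounded by $1$ on the inner circle and on both sides of the slit, and by $\ee^{(1+\eta/2)\nu\tau}$ on the outer circle. We represent $E(\xi_0)$, where $\xi_0=\ee^{\ii\theta}$, by Cauchy's formula.

The outer circle contributes a series in $\xi_0^k$, $k\ge0$, with coefficients at most $\ee^{(1+\eta/2)\nu\tau-k\tau}$. We truncate it at $k=(1+\eta)\nu$. The inner circle contributes a series in $\xi_0^{-k}$, $k\ge1$, with coefficients at most $\ee^{-k\tau}$. We truncate it at $k=\eta\nu$.

The slit contributes an integral, with bounded density, over $\ee^{-\tau}\le b\le\ee^\tau$ of
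\[
\frac1{\xi_0+b}=\frac{\xi_0^{-1}+b}{y},\qquad y=1+b^2+b(\xi_0+\xi_0^{-1}).
\]
For $|\theta|\le\theta_0$ we have $0<y_0\le y\le y_1$, with bounds that depend only on $\eta$. We keep the first $\lfloor\eta\nu\rfloor$ terms of the series $1/y=y_1^{-1}\sum_k(1-y/y_1)^k$.

Each of the three truncation errors is at most $C\ee^{-c\nu}$. Since $E(\bar\xi_0)=\overline{E(\xi_0)}$, taking real parts of the coefficients does not increase the maximal error.
\end{proof}

\subsection{Computation of the stages}
\begin{lemma}\label{lm:cost}
Let $h=\eta/2$. Scheme \eqref{eq:scheme} can be carried out, with the accuracy required in Theorem~\ref{th:conv}, using at most
\[
N=(1+\eta)(1+2\eta)\sqrt{\rho\sigma_*}+C\bigl(P+\log(2+\rho)\bigr)^m
\]
products with $A$ and $CN$ vector operations. Here $m$ is an absolute constant.
\end{lemma}
\begin{proof}
Choose $Q=CP^5+\log(2+\rho)$ so large that $\ee^Q$ bounds each of the numbers
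\[
1/\delta,\quad1/h,\quad1/c_l,\quad\ee^{\sigma_*},\quad s_M,\quad M,\quad1/(s_i-s_{i-1}),\quad1+\rho .
\]
Since $\|x\|_V\le(1+\rho)^{1/2}\|x\|$, it suffices to approximate the functions $a_{ij}(t,\cdot)$, for $t\in\{c_1,\dots,c_L,h\}$, within $\ee^{-2Q}$ on $[-\rho,0]$.

\emph{Step 1: piecewise polynomials.} Bisect each interval $[s_{i-1},s_i]$. Then repeatedly bisect the two outermost pieces until their length is at most $\ee^{-C_1Q}$. This gives $J=O(MQ)$ panels in total.

The $L^1$ norms of the functions $b_j$ and $k_i(\cdot,t)$ are $\ee^{O(Q)}$. Their $L^1$ norms on the outermost panels are $\ee^{O(Q)-C_1Q/2}$, where the $O$-constants are independent of $C_1$. On these panels we replace the functions by zero.

Every other panel in $[s_{i-1},s_i]$ has length equal to its distance from the nearer endpoint. Consider the disc around its midpoint whose radius is this length. On the disc we have $\operatorname{Re}s^2>0$, and $\operatorname{Re}s$ stays at least half a panel length away from $s_{i-1}$ and $s_i$. Thus the functions $b_j$ with $j<i$ and $k_{i'}(\cdot,t)$ with $i'\ge i$ are holomorphic there and bounded by $\ee^{O(Q)}$. We replace them by their Taylor polynomials of degree less than $d$, with error $2^{-d}\ee^{O(Q)}$.

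Call the resulting functions $\tilde b_j$ and $\tilde k_i$. If first $C_1$ and then $d=O(Q)$ are chosen large enough, the right-hand side of \eqref{eq:wave} changes by at most $\frac12\ee^{-2Q}$. It remains to compute $\int_0^{s_i}\tilde k_i(s,t)W(s)\dd s$, where now
\[
W(s)=\int_0^s\cos\bigl((s-r)\sqrt{-A}\bigr)\,b(r)\dd r,\qquad b=\sum_j\tilde b_jx_j .
\]
These integrals are linear combinations of the moments of $W$, of order less than $d$, over the panels in $[0,s_i]$. On $[0,s_i]$ the source $b$ involves only $x_0,\dots,x_{i-1}$. We can therefore process the panels from left to right and compute $x_i$ on arrival at $s_i$.

\emph{Step 2: the recurrence.} Put $\rho'=(1+\eta)^2\rho$, $B=I+2A/\rho'$ and $\Theta=\arccos B$. The spectrum of $\Theta$ lies in $[0,\theta_0]$, and $\sqrt{-A}=\omega(\Theta)$ with $\omega(\theta)=\sqrt{\rho'}\sin(\theta/2)$.

We consider formal sums $Z=\sum_jz_j(\theta)x_j$ with complex functions $z_j$ on $[-\theta_0,\theta_0]$. The \emph{value} of $Z$ is the vector $\sum_j(\operatorname{Re}z_j)(\Theta)x_j$. In particular, $W(s)$ is the value of
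\[
Z(s)=\int_0^s\ee^{\ii(s-r)\omega}b(r)\dd r .
\]
If $z_j=\sum_k\pi_{jk}\ee^{\ii k\theta}$ are finite sums with real coefficients, we store $Z$ as the pair
\[
(x,x')=\Bigl(\sum_{j,k}\pi_{jk}T_k(B)x_j,\ \sum_{j,k}\pi_{jk}T_{k-1}(B)x_j\Bigr),
\]
where $T_k=T_{-k}$ are the Chebyshev polynomials. The first component is the value of $Z$. A vector $x$ is stored as $(x,Bx)$. Multiplication by $\ee^{\ii\theta}$ maps $(x,x')$ to $(2Bx-x',x)$, and multiplication by $\ee^{-\ii\theta}$ maps it to $(x',2Bx'-x)$. Each of these operations costs one product with $A$.

Let $\nu\ge d$ be an integer and $\ell=2\nu/\sqrt{\rho'}$. By a \emph{multiplier} we mean a function $\int\ee^{\ii r\omega}\dd\mu(r)$ with a real measure $\mu$ on $[0,\ell]$. We always replace a multiplier by the Laurent polynomial from Lemma~\ref{lm:arc}. The error is at most $C\ee^{-c\nu}$ times the total variation of $\mu$. One multiplication then costs at most $(1+2\eta)\nu$ products and $O(\nu)$ vector operations.

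\emph{Step 3: one panel.} Divide a panel into the least possible number $\kappa$ of equal pieces of length $\tau\le\ell$. Write its points as $s=a+\tau(k+\xi)$ with $0\le k<\kappa$ and $0\le\xi\le1$. On the panel, every polynomial in $s$ of degree less than $d$ is a linear combination of the functions $(k/\kappa)^p\xi^{p'}$ with $p,p'<d$. In particular, $b=\sum_{p,p'}(k/\kappa)^p\xi^{p'}b_{pp'}$ with known vectors $b_{pp'}$. With $Z_k=Z(a+\tau k)$ we obtain
\begin{equation}\label{eq:panel}
Z(s)=\ee^{\ii\tau\xi\omega}Z_k+\sum_{p,p'}(k/\kappa)^pE_{p'}(\xi)\,b_{pp'},
\end{equation}
where $E_{p'}(\xi)=\tau\int_0^\xi\ee^{\ii\tau(\xi-r)\omega}r^{p'}\dd r$.

We first compute the $d$ formal sums $Y_p=\sum_{p'}E_{p'}(1)b_{pp'}$. Then we run the recursion
\begin{equation}\label{eq:run}
Z_{k+1}=\ee^{\ii\tau\omega}Z_k+\sum_p(k/\kappa)^pY_p,
\end{equation}
and accumulate the sums $S_r=\sum_{k<\kappa}(k/\kappa)^rZ_k$ for $r<d$. Each step takes one multiplication and $O(d)$ further vector operations. By \eqref{eq:panel}, the required moments are linear combinations of the values of
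\[
\Bigl(\int_0^1\xi^{r'}\ee^{\ii\tau\xi\omega}\dd\xi\Bigr)S_r
+\sum_{p,p'}\Bigl(\sum_{k<\kappa}(k/\kappa)^{p+r}\Bigr)\Bigl(\int_0^1\xi^{r'}E_{p'}(\xi)\dd\xi\Bigr)b_{pp'}
\]
for $r,r'<d$. All functions of $\theta$ that occur here are multipliers. Hence a panel requires $\kappa+O(d^4)$ multiplications. Its final state $Z_\kappa$ is the initial state of the next panel.

\emph{Step 4: error and cost.} The scalar coefficients, the total variations of the measures, and the total number of pieces are all $\ee^{O(Q)}$, uniformly in $\nu$. For the polynomial coefficients this follows from Cauchy's estimate and the binomial theorem. The only multipliers that are applied repeatedly are the factors $\ee^{\ii\tau\omega}$ in \eqref{eq:run}, and they have modulus one. Hence replacing all multipliers changes each approximation of $a_{ij}$ by at most $\ee^{O(Q)-c\nu}$, provided that $\nu/Q$ is large. For a suitable $\nu=O(Q)$ this is at most $\frac12\ee^{-2Q}$.

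There are at most $s_M/\ell+J$ pieces. The number of products is thus at most
\[
(1+2\eta)\nu\bigl(s_M/\ell+O(Jd^4)\bigr)=(1+2\eta)\sqrt{\rho'\sigma_*}+O(MQ^6).
\]
Since $d\le\nu$, the vector operations in the multiplications and in \eqref{eq:run} obey the same bound, up to a constant factor. Forming the vectors $b_{pp'}$, $U_{il}$ and $x_i$ takes a number of operations that is polynomial in $M$, $L$ and $Q$.
\end{proof}

\subsection{The cost of one step}\label{sc5.3}
We can now prove the bound \eqref{eq:count}.

\begin{theorem}\label{th:step}
There is an absolute constant $m$, and for every $\eta\in(0,1)$ there are constants $\gamma_0,\eps_0,C>0$ depending only on $\eta$, with the following property. Let Assumptions 1 and 2 hold, and let
\[
h^{1-\alpha}(1+G/R)\le\gamma_0,\qquad0<\eps\le\eps_0 .
\]
Then the exact solution through $u_n$ exists up to $t_n+h$, and an explicit method computes $u_{n+1}$ with
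\[
\|u_{n+1}-u(t_n+h)\|_V\le\eps R .
\]
Its coefficients are real and depend only on $\eta$, $\eps$, $h$ and $\rho$. It uses at most
\[
N=(1+\eta)\sqrt{\rho h\log(1/\eps)}+C\log^m(1/\eps)
\]
products with $A$, at most $C\log^m(1/\eps)$ evaluations of $g$, and at most $CN$ vector operations.
\end{theorem}
\begin{proof}
It is enough to obtain a leading factor that tends to $1$ as $\eta\to0$. Put $H=2h/\eta$ and $\gamma_0=\eta G_0/2$. Then $H\le1$ and $H^{1-\alpha}G/R\le G_0$. We measure time in units of $H$ and write $u-u_n=H^\alpha R\,v$. The equation becomes
\[
v'=HAv+H^{1-\alpha}R^{-1}f(H^\alpha Rv),
\]
and the step size becomes $\eta/2$. Since $H\le1$, we have
\[
\|u-u_n\|_V\le R\,\|(I-HA)^\alpha v\| .
\]
The new problem therefore satisfies the assumptions of Theorem~\ref{th:conv}, with $HA$ in place of $A$, and it suffices to solve it with error $\eps$.

Let $p=\log(1/\eps)$, and let $c\le1$ be the constant in Theorem~\ref{th:conv}. We choose
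\[
\sigma_*=\frac{(1+\eta)p}{2/\eta-1},\qquad P=\lceil2p/c\rceil .
\]
For small $\eps$ we have $1\le\sigma_*\le P$, and the error is at most $C(\eps^2+\eps^{1+\eta})\le\eps$. The scheme evaluates $g$ at $ML+1=O(p^{16})$ points. In Lemma~\ref{lm:cost}, the spectral bound is now $H\rho$, and
\[
H\rho\,\sigma_*=\frac{1+\eta}{1-\eta/2}\,\rho hp .
\]
Finally, $C\log^m(2+H\rho)\le\eta\sqrt{\rho h}+C'$ with $C'$ depending only on $\eta$. This gives the stated counts.
\end{proof}

The choice $\eps=h^{p+1}$ gives a local error of order $p+1$, uniformly in $\rho$. For every order $p$, the leading cost is then that of one exponential computed to the same tolerance.

\section{Whole time intervals and optimality}\label{sc6}
\subsection{Integration up to a prescribed time}
The next result needs no smallness of $T$ or $g$, and no smoothness of $u_0$ beyond a bound in $V$.

\begin{theorem}\label{th:global}
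Let Assumptions 1 and 3 hold. There are $C,\eps_0>0$, depending only on $T$, $R$ and $G$, such that for $0<\eps\le\eps_0$ the value $u(T)$ can be computed with an error in $V$ of at most $\eps$, using at most
\[
C\sqrt{\rho\log(1/\eps)}+C\log^{m+1}(1/\eps)
\]
products with $A$ and vector operations, and at most $C\log^{m+1}(1/\eps)$ evaluations of $g$.
\end{theorem}
\begin{proof}
It suffices to reach the error $C\eps$. We use the bounds $\|(I-A)^\beta\ee^{tA}\|\le Ct^{-\beta}$ for $0\le\beta\le1$ and $0<t\le T$. By the singular Gronwall lemma \cite[Section~7.1]{H81}, solutions that start sufficiently close to $u$ at some time exist up to $T$. They depend Lipschitz continuously in $V$ on their initial values, with a constant $C$.

\emph{A comparison solution.} Put $t_0=\eps^2$. Let $w(t)=\ee^{tA}u_0$ for $t\le t_0$, and let $w'=F(w)$ for $t>t_0$. By \eqref{eq:smooth}, $\|w(t_0)-u(t_0)\|_V\le C\eps$, and hence $\|w-u\|_V\le C\eps$ on $[t_0,T]$. The forcing $w'-Aw$ is bounded by $G$. The variation-of-constants formula gives first $\|(I-A)^{\alpha+1/4}w(\tau)\|\le C\tau^{-1/4}$ and then
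\[
\|w(t)-w(\tau)\|_V\le C\bigl((t-\tau)/\tau\bigr)^{1/4},\qquad0<\tau<t\le T.
\]
For $t\ge t_0$ and $t'=\max(t_0,t/2)$ we write
\begin{align*}
Aw(t)={}&A\ee^{(t-t')A}w(t')+\bigl(\ee^{(t-t')A}-I\bigr)g(w(t))\\
&+\int_{t'}^tA\ee^{(t-\tau)A}\bigl(g(w(\tau))-g(w(t))\bigr)\dd\tau .
\end{align*}
The first term is either $A\ee^{tA}u_0$ or $A\ee^{tA/2}w(t/2)$, so its norm is at most $Ct^{\alpha-1}$. The other two terms are bounded, the last one by the H\"older estimate. Thus
\begin{equation}\label{eq:Aw}
\|Aw(t)\|\le C_2t^{\alpha-1},\qquad t_0\le t\le T.
\end{equation}

\emph{One step.} Let $t_{n+1}=\min((1+\gamma)t_n,T)$ with a small constant $\gamma>0$. Suppose that $\|u_n-w(t_n)\|_V\le\delta_n\le\eps$. To control $Au_n$ we apply a Fej\'er filter. Define $\tau$ by $\tau^{1-\alpha}=\delta_nt_n^{1-\alpha}$, put $k=\lceil\sqrt{\rho\tau}\,\rceil$, and let $\Phi$ be the polynomial of degree $k-1$ with
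\[
\Phi\bigl(-\rho\sin^2(\theta/2)\bigr)=\Bigl(\frac{\sin(k\theta/2)}{k\sin(\theta/2)}\Bigr)^2=\frac1k\sum_{|j|<k}\Bigl(1-\frac{|j|}k\Bigr)\cos j\theta .
\]
For $0<\lambda\le\rho$, the first formula gives $0\le\Phi(-\lambda)\le\min(1,1/(\tau\lambda))$. The second, with $1-\cos j\theta\le2j^2\sin^2(\theta/2)$, gives $1-\Phi(-\lambda)\le(k^2-1)\lambda/(3\rho)\le\tau\lambda$. By \eqref{eq:Aw}, the vector $\bar u=\Phi(A)u_n$ therefore satisfies
\begin{align*}
\|A\bar u\|&\le C_2t_n^{\alpha-1}+\tau^{\alpha-1}\delta_n=(C_2+1)t_n^{\alpha-1},\\
\|\bar u-w(t_n)\|_V&\le\delta_n+(\tau+\tau^{1-\alpha})C_2t_n^{\alpha-1}\le C\delta_n .
\end{align*}
Assumption 2 thus holds at $\bar u$, with radius $R/2$ and bound $G+(C_2+1)t_n^{\alpha-1}$. Since $t_{n+1}-t_n\le\gamma t_n$, the step size condition of Theorem~\ref{th:step} with $\eta=1/2$ holds if $\gamma$ is small enough, depending only on $T$, $R$ and $G$. We take the step from $\bar u$ with an error of at most $\delta_0\le\delta_n$. Then $\|u_{n+1}-w(t_{n+1})\|_V\le\delta_{n+1}:=C_3\delta_n$ with a constant $C_3\ge1$.

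\emph{Total cost.} The number of steps is $n_*=O(\log(1/\eps))$. We choose $\delta_0=\eps C_3^{-n_*}$. Then all $\delta_n\le\eps$, and $\log(1/\delta_0)=O(\log(1/\eps))$. The starting vector $w(t_0)=\ee^{t_0A}u_0$ is obtained to accuracy $\delta_0$ from a Chebyshev expansion of degree $O(\sqrt{\rho t_0\log(1/\delta_0)}+\log(1/\delta_0))$, see \cite{AA22}. Step $n$, including the filter, costs at most $C\sqrt{\rho t_n\log(1/\eps)}+C\log^m(1/\eps)$. The claim follows from $\sum_n\sqrt{t_n}\le C$.
\end{proof}

\subsection{A lower bound for all algorithms}
The leading terms of the last two theorems cannot be improved, even if $g$ is constant and known.

\begin{theorem}\label{th:lower}
Let $X$ be separable and infinite-dimensional, let $x_0\in X$ be a unit vector, and let $\rho h\ge1$. Consider any deterministic algorithm that knows $\rho$, $h$ and $x_0$, applies $A$ to $N$ adaptively chosen vectors, and returns a vector $\tilde u$. There is an operator $A$ satisfying Assumption 1 such that the solution of $u'=Au+x_0$, $u(0)=0$, satisfies
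\[
\|\tilde u-u(h)\|\ge c\,h\exp\Bigl(-\bigl(N/\sqrt{\rho h}+6\bigr)^2\Bigr)
\]
with an absolute constant $c>0$.
\end{theorem}
\begin{proof}
We have $u(h)=\phi(A)x_0$ with $\phi(z)=\int_0^h\ee^{tz}\dd t$. For $z=-\rho\sin^2(\theta/2)$, the generating function of the modified Bessel functions gives
\[
\phi(z)=\sum_{k\in\mathbb Z}\phi_k\ee^{\ii k\theta},\qquad\phi_k=\int_0^h\ee^{-\rho t/2}I_k(\rho t/2)\dd t .
\]
The $\phi_k$ are positive and decreasing for $k\ge0$. Put $r=\lceil\sqrt{\rho h}\,\rceil$. The Fej\'er kernel $\mathcal F(\theta)=\sum_{|j|<r}(1-|j|/r)\ee^{\ii j\theta}$ is nonnegative and has mean one. Let $\mu$ be the image of the measure $\mathcal F(\theta)\dd\theta/(2\pi)$ on $[-\pi,\pi]$ under $\theta\mapsto z$. For every polynomial $\Pi$ of degree at most $N$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:fejer}
\|\phi-\Pi\|_{L^2(\mu)}\ge\Bigl|\frac1{2\pi}\int_{-\pi}^\pi(\phi-\Pi)\,\ee^{-\ii(N+r)\theta}\mathcal F(\theta)\dd\theta\Bigr|\ge r\,\phi_{N+2r}.
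\end{equation}

We use the inequality $I_k(b)/I_{k-1}(b)\ge b/(k+\sqrt{k^2+b^2})$ for $k\ge1$ and $b>0$, see \cite{Amos74}. Its right-hand side is at least $\ee^{-k/b}$. Moreover, for $0<b\le\rho h/2$,
\[
\ee^{-b}I_0(b)=\frac1\pi\int_0^\pi\ee^{-b(1-\cos\theta)}\dd\theta\ge\frac c{\sqrt{\rho h}} .
\]
The integrand of $\phi_k$ is thus at least $c(\rho h)^{-1/2}\exp(-(k+1)^2/(\rho t))$. Let $k=N+2r$ and $\xi=N/\sqrt{\rho h}+5$, so that $k+1\le\xi\sqrt{\rho h}$. Integrating only over $t\ge h\xi^2/(1+\xi^2)$, we obtain
\begin{equation}\label{eq:tail}
r\,\phi_{N+2r}\ge\frac{c\,h}{1+\xi^2}\,\ee^{-1-\xi^2}\ge c\,h\,\ee^{-(\xi+1)^2}.
\end{equation}

It remains to reduce a general algorithm to a polynomial. Let $A_0$ be multiplication by $z$ on the orthogonal sum of $N+2$ copies of $L^2(\mu)$, numbered from $0$ to $N+1$. Let $e_{jk}$ be the orthonormal polynomial of degree $k$ in copy $j$. Then $A_0e_{jk}$ lies in the span of the vectors $e_{jk'}$ with $k'\le k+1$.

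We assign orthonormal vectors of $X$ to the $e_{jk}$ while the algorithm runs, starting with $e_{00}\mapsto x_0$. After $n$ products, exactly the $e_{jk}$ with $j,k\le n$ are assigned. When the next vector is submitted, we assign $e_{n+1,0}$ so that this vector lies in the span of the assigned ones. We then assign the remaining $e_{jk}$ with $j,k\le n+1$ and answer according to $A_0$. After the last product, we assign $e_{N+1,0}$ in the same way for the output $\tilde u$.

Finally, we extend the assignment to a unitary map and let $A$ be the image of $A_0$. All answers are consistent with $A$. In copy $0$, the component of $\tilde u$ is a polynomial of degree at most $N$, and that of $u(h)$ is $\phi$. The assertion now follows from \eqref{eq:fejer} and \eqref{eq:tail}.
\end{proof}

An error of at most $\eps h$ thus requires
\[
N\ge\sqrt{\rho h}\,\Bigl(\sqrt{\log(c/\eps)}-6\Bigr)
\]
products. Hence the factor $1+\eta$ in Theorem~\ref{th:step} cannot be replaced by a number below one. Taking $h=T$, we see that Theorem~\ref{th:global} is optimal up to a constant factor as soon as $\rho\ge\log^{2m+1}(1/\eps)$.

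\section{Examples and limitations}\label{sc7}
We first consider the test problem
\[
\partial_tu-\partial_{xx}u=\frac1{1+u^2}+\Phi(x,t)
\]
from \cite{HO05,LO14}, with homogeneous Dirichlet conditions on $[0,1]$ and exact solution $x(1-x)\ee^t$. We discretize by standard finite differences, take the discrete $L^2$ norm on $X$, and set $\alpha=1/2$. The norm of $V$ is a discrete $H^1$ norm and controls the maximum norm. Assumption 3 therefore holds uniformly on all sufficiently fine grids.

A spatial error of order $\eps$ corresponds to a mesh width of order $\sqrt\eps$, and thus to $\rho\approx1/\eps$. Theorem~\ref{th:global} then gives $O(\eps^{-1/2}\sqrt{\log(1/\eps)})$ products in total, since the second term is of lower order as $\eps\to0$. A fifth-order method with polynomial evaluation of its matrix functions takes at least about $\eps^{-1/2-1/10}$ products.

The choice $\alpha=1/2$ also covers Fourier--Galerkin discretizations of two standard problems on the three-dimensional torus, as long as their solutions remain bounded in $V$. For the Cahn--Hilliard equation we take $A=-\Delta^2$, $g(u)=\Delta(u^3-u)$, $X=L^2$ and $V=H^2$. For the Navier--Stokes equations we take the Stokes operator, with the divergence-free fields in $H^2$ and $H^3$ as $X$ and $V$. In both cases $g$ is a continuous polynomial from $V$ to $X$.

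We have not tried to optimize the exponent $m$, and the value given by the proof is large. Our bound on the weights $\beta_{il}$ is $\ee^{CP^5}$, so an implementation would need extended precision. We have carried out no numerical experiments. It remains open whether a variant with small overhead is stable in standard floating point arithmetic, and whether \eqref{eq:count} extends to quasilinear problems.

\end{document}
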